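# Network Unreliability in Almost-Linear Time by Protecting Minimum Cuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cen, Li and Panigrahi showed that the probability that a graph disconnects under independent edge failures can be approximated within a factor $1\pm\varepsilon$ in time $m^{1+o(1)}\varepsilon^{-O(1)}$. We give a short proof. The algorithm is recursive random contraction with one change: a few greedily chosen minimum cuts are exempt from each round of contraction. Its only nontrivial subroutine is global minimum cut.

## 1. Introduction

Let each edge of an undirected multigraph with $n$ vertices and $m$ edges fail independently with probability $p$. The *unreliability* is the probability that the surviving graph is disconnected. We assume that the input is connected and $n\ge2$, since otherwise the answer is trivial.

Computing the unreliability exactly is #P-hard [V]. Karger [K99] gave the first fully polynomial randomized approximation scheme. For fixed accuracy, the running time was reduced to $n^{3+o(1)}$ by Harris and Srinivasan [HS], to $\tilde O(n^2)$ by Karger [K16, K17, K20], and to $m^{1+o(1)}+\tilde O(n^{3/2})$ by Cen, He, Li and Panigrahi [CHLP]. The best known bound is $m^{1+o(1)}\varepsilon^{-O(1)}$, due to Cen, Li and Panigrahi [CLP]. We reprove their theorem with an explicit dependence on $\varepsilon$.

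**Theorem.** There is a randomized algorithm that, given the graph and $p,\varepsilon\in(0,1)$, outputs a $(1\pm\varepsilon)$-approximation of the unreliability with probability $1-1/\mathrm{poly}(n)$. It runs in time
$$m\,n^{O(1/\log\log n)}\,\varepsilon^{-2}\log(2/\varepsilon)\;\le\;m^{1+o(1)}\varepsilon^{-O(1)}.$$

As is implicit in [CLP], operations on real numbers and biased coin flips take unit time.

### What is new

The proof in [CLP] combines ideal tree packings, two importance samplers, a data structure for cut values, and recursive contraction interleaved with sparsification. It uses Gomory–Hu trees computed by almost-linear maximum flow. It also invokes the phase transition theorems and the quadratic-time algorithm of [K20], and it must control the bias of its estimator. We use only two classical results.

**Fact A** (Karger [K00]). A minimum cut of a weighted graph can be found in time $O(m\log^3 n)$, with success probability at least $1/2$.

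**Fact B** (Nash-Williams [NW], Tutte [T]; see [K00, §2] for the weighted form). A connected graph with positive edge weights $w$ and minimum cut weight $\lambda$ has a random spanning tree $T$ with $\Pr[f\in T]\le 2w(f)/\lambda$ for every edge $f$.

Fact B appears only in the analysis.

Our starting point is Karger's recursive estimator [K16, K17, K20], which builds on Karger–Stein contraction [KS]. Contracting random edges so that the graph shrinks by a factor $L$ gives an unbiased estimator. Its relative second moment can be of order $L^2$ [CHLP, §1.2], whereas an almost-linear recursion can afford only about $L$. The second moment is bounded by a sum over pairs of cuts $(C,D)$, and our two new steps treat the two kinds of terms.

1. The terms with $C\neq D$ contribute only $O(L)$, unless direct simulation is already fast. This follows from a $3/2$-power bound on pairs of failed cuts (Proposition 2), which also yields the form of Karger's phase transition that we need.
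2. The terms with $C=D$ contribute only $O(1)$ once $L^3$ greedily chosen cuts are protected from contraction (Lemma 4).

Protection also keeps the minimum cut from growing, which makes sparsification unnecessary.

## 2. The algorithm

Let $L_0$ be a sufficiently large absolute constant integer. Throughout, $n$ and $m$ refer to the input graph, and
$$L=\max\{L_0,\lceil(\ln n)^{1/4}\rceil\},\qquad \theta=e^{-L^3},\qquad h=\lceil\log_L n\rceil,\qquad N=\lceil 4/\theta^2\rceil .$$

A *network* $G=(V,E,w)$ is a connected multigraph with $2\le |V|\le n$ and positive weights, in which edge $f$ fails with probability $e^{-w(f)}$. The input is the network with all weights equal to $\ln(1/p)$.

A *cut* is the set $\partial S$ of edges leaving a set $\emptyset\ne S\subsetneq V$. It *fails* if all its edges fail. The letters $C,D$ always denote cuts. Let $u=u(G)$ be the unreliability and $\lambda=\lambda(G)$ the minimum weight of a cut. Put
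$$z=\sum_C e^{-w(C)},\qquad x=\sum_{C\neq D}e^{-w(C\cup D)},$$
where pairs are ordered. These are the expected numbers of failed cuts and of pairs of distinct failed cuts. The network disconnects exactly when some cut fails, so the Bonferroni inequalities give
$$e^{-\lambda}\le u\le z,\qquad u\ge z-x/2. \tag{1}$$

**Estimate$(G,d)$**, first called on the input with depth $d=0$:

1. If $d=h$, compute $u(G)$ exactly and return it.
2. Compute $\lambda$ and simulate the edge failures $N$ times. If $\lambda<L^3$ or some simulation disconnects $G$, return the fraction of disconnected outcomes in $N$ fresh simulations.
3. Set $\tau=2\ln L/\lambda$ and $w'=(1-\tau)w$. Repeat $L^3$ times: find a minimum cut for the current $w'$, and reset $w'(f)=w(f)$ on its edges. Let $F$ be the union of the cuts found.
4. Generate $48L$ independent copies of the following network $H$: contract each edge $f\notin F$ independently with probability $1-e^{-\tau w(f)}$, delete loops, and use the weights $w'$. Return the average of the values Estimate$(H,d+1)$.

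In Step 3 we have $\lambda\geq L^3$, so
$$\tau\le 2\ln L/L^3\le 1/3. \tag{2}$$
The first cut found is a minimum cut for $w$, and it survives in $H$ with its weight unchanged. Hence $H$ is a network and
$$\lambda(H)\le\lambda(G). \tag{3}$$

Until Section 7 we assume that all minimum cuts are computed correctly.

## 3. The arrival process

Let each edge $f$ of a network arrive at an independent exponential time of rate $w(f)$. Let $G_t$ be the spanning subgraph formed by the edges that have arrived by time $t$. Then $G_1$ is distributed as the surviving graph, and the vertices of $H$ are distributed as the components of $G_\tau-F$.

The next lemma is standard. Part (a) adapts the coupling of Lomonosov and Polesskii [LP], versions of which appear in [K99, CLP]. Part (b) is a form of the sampling lemma of [KKT].

**Lemma 1.** Fix any $F\subseteq E$, and let $K_t$ be the number of components of $G_t-F$.

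(a) Given $G_s$, the variable $K_{s+t}$ is stochastically at most $1+2w(F)/\lambda+\mathrm{Bin}(K_s,e^{-\lambda t/2})$.

(b) The edges of $E\setminus F$ that join different components of $G_t-F$ have expected total weight at most $|V|/t$.

*Proof.* Let $\rho_t$ be the total weight in (b). It is the rate at which components merge.

(a) Put $b=1+\lfloor 2w(F)/\lambda\rfloor$. Suppose there are $b+i$ components, with $i\ge1$. Each has boundary weight at least $\lambda$ in $G$, so the merge rate is at least $(b+i)\lambda/2-w(F)\ge i\lambda/2$. The last quantity is the total death rate of $i$ particles that die independently at rate $\lambda/2$. Start with $K_s$ such particles and couple the waiting times. The number of components then never exceeds $b$ plus the number of living particles.

(b) The rate never increases, so $t\,\mathbb E\rho_t\le\mathbb E\int_0^t\rho_s\,ds$. The right side is the expected number of merges, which is less than $|V|$. ∎

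## 4. Pairs of failed cuts

**Proposition 2.** If a network has $z\le\theta$, then $x\le e^{O(L^2)}z^{3/2}$.

*Proof.* Put $\delta=1/(12L^2)$. By (1) we have $\lambda\ge L^3$, and so $\delta\lambda\ge\lambda^{1/3}/12$. Since $L_0$ is large,
$$\delta\lambda\ge4\ln4\qquad\text{and}\qquad 2e^{-\delta\lambda/2}\le1/\lambda. \tag{4}$$

**Part 1: $G_{1-3\delta}$ has at most two components in expectation.**

For $\emptyset\neq S\subsetneq V$, let $\mu_t(S)$ be the probability that $S$ is a component of $G_t$. Put
$$\kappa(t)=\sum_S\mu_t(S),\qquad \beta(t)=\frac1{\kappa(t)}\sum_S\mu_t(S)\,w(\partial S).$$
Thus $\kappa(t)$ is the expected number of components other than $V$ itself. Every merge lowers this number by at least one, and the merge rate is half the total boundary weight of the components. Hence $\kappa'\le-\kappa\beta/2$.

Since $\mu_t(S)\le e^{-t\,w(\partial S)}$, Jensen's inequality gives, for $t<1$,
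$$2z=\sum_Se^{-w(\partial S)}\ge\sum_S\mu_t(S)\,e^{-(1-t)w(\partial S)}\ge\kappa(t)\,e^{-(1-t)\beta(t)}.$$
So $y(t)=\ln\frac{\kappa(t)}{2z}$ satisfies $y'\le-\frac\beta2\le-\frac{y}{2(1-t)}$. That is, $y(t)/\sqrt{1-t}$ is nonincreasing. We have $\kappa(0)=|V|\le e^{L^4}$ and $\sqrt{3\delta}=1/(2L)$, so
$$\kappa(1-3\delta)\le(2z)^{1-1/(2L)}\,|V|^{1/(2L)}\le2e^{-L^3+L^2/2+L^3/2}\le1 .$$
Counting $V$ itself adds at most one.

**Part 2: pairs with $w(C\cup D)>2\lambda/\delta$ contribute at most $z^2$ to $x$.**

Fix any pair $C,D$. Put $F=C\cup D$ and $M=w(F)\ge\lambda$, and define $K_t$ as in Lemma 1. In expectation at most $M$ edges of $F$ arrive by time 1, and deleting an edge adds at most one component. Part 1 therefore gives $\mathbb EK_{1-3\delta}\le2+M\le2M$. By Lemma 1(a) and (4),
$$\mathbb EK_{1-2\delta}\le1+2M/\lambda+2Me^{-\delta\lambda/2}\le4M/\lambda .$$

Let $J$ be the number of components of $G_{1-2\delta}$, and let $I_{C,D}$ indicate that this graph has no edge of $F$. The indicator is independent of $K_{1-2\delta}$, and $J=K_{1-2\delta}$ whenever $I_{C,D}=1$. By Jensen's inequality and (4),
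$$\mathbb E\big[I_{C,D}\,4^{-J}\big]=e^{-(1-2\delta)M}\,\mathbb E\,4^{-K_{1-2\delta}}\ge e^{-(1-2\delta)M}\,4^{-4M/\lambda}\ge e^{-(1-\delta)M}.$$
A spanning subgraph with $J$ components avoids exactly $2^{J-1}-1$ cuts, so $\sum_{C,D}I_{C,D}\le4^J$. Summing over all pairs gives
$$\sum_{C,D}e^{-(1-\delta)w(C\cup D)}\le1 .$$
The pairs with $\delta\, w(C\cup D)>2\lambda$ thus contribute at most $e^{-2\lambda}\le z^2$ to $x$.

**Part 3: the remaining pairs contribute at most $2(2^jz)^{3/2}$, where $j=8/\delta=96L^2$.**

Take the random tree $T$ of Fact B. If $w(C\cup D)\le2\lambda/\delta$, then $\mathbb E|T\cap(C\cup D)|\le j/2$. By Markov's inequality, $|T\cap(C\cup D)|\le j$ with probability at least $1/2$. It therefore suffices to prove, for every spanning tree $T$, that
$$\sum_{C\ne D:\ |T\cap(C\cup D)|\le j}e^{-w(C\cup D)}\le(2^jz)^{3/2}. \tag{5}$$
We adapt the familiar spectral proof that a graph with $k$ edges has $O(k^{3/2})$ triangles.

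The map $C\mapsto C\cap T$ is a bijection from cuts to nonempty subsets of $T$. Define a symmetric matrix $A$ indexed by all subsets of $T$. If $P\cap Q=\emptyset$ and $1\le|P\cup Q|\le j$, set $A_{PQ}=e^{-w(C)/2}$, where $C$ is the cut with $C\cap T=P\cup Q$. All other entries are zero. Each cut accounts for at most $2^j$ entries, so $\operatorname{tr}A^2\le2^jz$.

For a pair $(C,D)$ in (5), put
$$P=T\cap(C\setminus D),\qquad Q=T\cap C\cap D,\qquad R=T\cap(D\setminus C).$$
This triple determines the pair. The sets $P\cup Q$, $Q\cup R$ and $R\cup P$ correspond to the cuts $C$, $D$ and $C\triangle D$. The last is a cut because $C\neq D$. Each edge of $C\cup D$ lies in exactly two of these three cuts, so
$$e^{-w(C\cup D)}=A_{PQ}A_{QR}A_{RP}.$$
The left side of (5) is thus at most $\operatorname{tr}A^3$. The eigenvalues of $A$ are real, so $\operatorname{tr}A^3\le(\operatorname{tr}A^2)^{3/2}$. This proves (5).

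Parts 2 and 3 give $x\le z^2+2(2^{96L^2}z)^{3/2}\le e^{O(L^2)}z^{3/2}$. ∎

**Corollary 3.** Every network satisfies $u\ge\frac12\min\{z,\theta\}$.

*Proof.* If $z\le\theta$, then $x\le e^{O(L^2)-L^3/2}z\le z$, and (1) gives $u\ge z/2$. If $z>\theta$, scale all weights up until $z=\theta$. This can only decrease $u$, and the first case then applies. ∎

## 5. Mean and variance

Lemmas 4 and 5 concern a call that reaches Step 3. The symbols $u,z,x,\lambda$ refer to its network $G$, and $w'$ denotes the weights at the end of Step 3.

**Lemma 4.** We have $w(F)\le\frac32L^3\lambda$, and $e^{-w'(C)}\le z$ for every cut $C$.

*Proof.* Let $\lambda'\le\lambda$ be the minimum cut weight for $w'$. We must show that $e^{-\lambda'}\le z$.

Weights only increase during the loop, so each chosen cut $C$ had weight at most $\lambda'$ when it was chosen. In particular $(1-\tau)w(C)\le\lambda'$. By (2) this gives $w(C)\le\frac32\lambda$, which proves the bound on $w(F)$. It also gives
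$$w(C)\le\lambda'+\tau w(C)\le\lambda'+3\ln L .$$
If the $L^3$ chosen cuts are distinct, then $z\ge L^3e^{-\lambda'-3\ln L}=e^{-\lambda'}$.

Otherwise some cut $C$ was chosen twice. The second time it had its full weight, so $w(C)\le\lambda'$. Then $z\ge e^{-w(C)}\ge e^{-\lambda'}$. ∎

**Lemma 5.** We have $\mathbb E\,u(H)=u$. If $z\le\theta$, then $\mathbb E[u(H)^2]\le12Lu^2$.

*Proof.* Put $g=w-w'$, so that $0\le g\le\tau w$. Edge $f$ escapes contraction with probability $e^{-g(f)}$. Let it then fail with probability $e^{-w'(f)}$. Overall it fails with probability $e^{-w(f)}$, and $G$ disconnects exactly when $H$ does. Hence $\mathbb E\,u(H)=u$.

The cuts of $H$ are the cuts of $G$ with no contracted edge. Apply the union bound in $H$, square, and take expectations:
$$\mathbb E[u(H)^2]\le\sum_{C,D}e^{-g(C\cup D)-w'(C)-w'(D)}=\sum_{C,D}e^{-w(C)-w(D)+g(C\cap D)} .$$

The terms with $C=D$ sum to $\sum_Ce^{-w(C)}e^{-w'(C)}$, which is at most $z^2$ by Lemma 4.

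By $g\le\tau w$ and Hölder's inequality, the other terms sum to at most
$$\sum_{C\ne D}\big(e^{-w(C)-w(D)}\big)^{1-\tau}\big(e^{-w(C\cup D)}\big)^{\tau}\le z^{2(1-\tau)}x^\tau=z^2\,(x/z^2)^\tau .$$
Suppose $z\le\theta$. Proposition 2 and $z\ge e^{-\lambda}$ give
$$(x/z^2)^\tau\le e^{O(L^2\tau)}\,e^{\lambda\tau/2}\le2L,$$
because $e^{\lambda\tau/2}=L$ and $L^2\tau\le2\ln L/L$ is small. Thus $\mathbb E[u(H)^2]\le3Lz^2$. Finally, $z\le2u$ by Corollary 3. ∎

**Lemma 6.** The output $X\in[0,1]$ of Estimate$(G,d)$ satisfies $\mathbb EX=u$ and $\mathbb EX^2\le4u^2$.

*Proof.* We use downward induction on $d$. The case $d=h$ is trivial, so let $d<h$.

Let $\sigma$ be the probability of returning in Step 2. Then
$$\sigma\le Nu\qquad\text{and}\qquad1-\sigma\le(1-u)^N\le\frac1{Nu}.$$
The first inequality is the union bound if $\lambda\ge L^3$, and follows from $u>\theta$ otherwise.

Given that the call returns in Step 2, its output has mean $u$ and second moment at most $u^2+u/N$. This case contributes at most $\sigma(u^2+u/N)\le2u^2$ to $\mathbb EX^2$.

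Otherwise the call returns the average $Y$ from Step 4. By induction and Lemma 5, $\mathbb EY=u$, and hence $\mathbb EX=u$. It remains to show that $(1-\sigma)\,\mathbb EY^2\le2u^2$.

- If $z\le\theta$, each of the $48L$ recursive values has second moment at most $4\,\mathbb E[u(H)^2]\le48Lu^2$. Given $F$ they are independent with mean $u$, so $\mathbb EY^2\le2u^2$.
- If $z>\theta$, then $u\ge\theta/2$ by Corollary 3. Since $\mathbb EY^2\le\mathbb EY=u$, we get $(1-\sigma)\,\mathbb EY^2\le1/N\le\theta^2/4\le u^2$. ∎

## 6. Running time

**Lemma 7.** One run of Estimate on the input takes expected time $m\,n^{O(1/\log\log n)}$, apart from its minimum cut computations. The expected total size of the minimum cut instances obeys the same bound.

*Proof.* Consider a call with $k$ vertices and $m'$ edges. At depth less than $h$, it makes at most $L^3+1$ minimum cut computations and does $e^{O(L^3)}m'$ other work.

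At depth $h$ we use the classical recurrence [B] for the probability $r(S)$ that the subgraph induced on $S$ stays connected. Fix $v\in S$ and condition on the component $S'$ of $v$:
$$1-r(S)=\sum_{v\in S'\subsetneq S}r(S')\,e^{-w(S',\,S\setminus S')}.$$
Here $w(S',S\setminus S')$ is the weight of the edges between the two sets. After merging parallel edges, this gives $u=1-r(V)$ in time $O(m'+k^23^k)=O(m'+4^k)$.

Now fix a root-to-leaf path in the complete $48L$-ary tree of depth $h$. Let $n_d$ and $m_d$ count the vertices and edges of the call at depth $d$ on this path. Both are zero if that call is never made.

*Vertices.* By Lemmas 1(a) and 4, given the past, $n_{d+1}$ is stochastically at most $4L^3+\mathrm{Bin}(n_d,1/L)$. Since $L^h\le nL$, it follows that
$$\mathbb E\,n_d\le n/L^d+8L^3\le9L^4\,n/L^d . \tag{6}$$
It also follows that $\mathbb E(1+a)^{n_{d+1}}\le e^{4L^3a}\,\mathbb E(1+a/L)^{n_d}$ for all $a\ge0$. Applying this with $a=3,\,3/L,\,3/L^2,\dots$ gives
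$$\mathbb E\,4^{n_h}\le e^{24L^3}(1+3/L^h)^n\le e^{24L^3+3}. \tag{7}$$

*Edges.* Let $\omega=\ln(1/p)$. The input has a vertex of degree at most $2m/n$, so by (3) every call has $\lambda\le2\omega m/n$. By (2) and $h\le L^4/\ln L+1$, every edge in every call has weight at least
$$\omega\,(1-2\ln L/L^3)^h\ge\omega\,e^{-O(L)}.$$
By Lemmas 1(b) and 4, a child of a call with $k$ vertices has expected total weight at most
$$k/\tau+w(F)\le L^3k\lambda\le 2L^3k\,\omega m/n .$$
Divide by the lower bound on edge weights and apply (6) to the parent. This gives
$$\mathbb E\,m_d\le e^{O(L)}\,m/L^d . \tag{8}$$

*Total.* There are at most $(48L)^d$ calls at depth $d$. By (8), all calls together have at most $48^he^{O(L)}m$ edges in expectation. There are at most $48^hnL$ calls at depth $h$, so by (7) the terms $4^k$ sum to at most $48^he^{O(L^3)}n$ in expectation.

Since $n\le m+1$, both quantities in the lemma are at most $48^he^{O(L^3)}m$. Finally, $h=O(\log n/\log\log n)$ and $L^3=O(\log^{3/4}n)$. ∎

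## 7. Proof of the theorem

A *batch* averages $\lceil60/\varepsilon^2\rceil$ independent runs of Estimate on the input. Suppose first that all minimum cuts are correct. Each run has variance at most $3u^2$ by Lemma 6. By Chebyshev's inequality, the batch lies in $(1\pm\varepsilon)u$ except with probability $1/20$.

A batch makes at most $\mathrm{poly}(n/\varepsilon)$ minimum cut computations. Implement each by running the algorithm of Fact A $O(\log(n/\varepsilon))$ times and keeping the lightest cut. Except with probability $1/20$, the batch then coincides with one in which all minimum cuts are correct.

By Lemma 7, a batch with correct minimum cuts has expected running time at most $m\,n^{O(1/\log\log n)}\varepsilon^{-2}\log(2/\varepsilon)$. Stop a batch and output $0$ if it exceeds twenty times this bound. By Markov's inequality, this adds at most $1/20$ to the failure probability.

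Each batch now obeys the time bound and is accurate with probability at least $17/20$. By the Chernoff bound, the median of $O(\log n)$ independent batches is accurate with probability $1-1/\mathrm{poly}(n)$. ∎
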